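\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Short Proofs for Relative Survivable Network Design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In relative network design we look for a cheap subgraph that, after a bounded number of edge faults, still connects every demand pair that the input graph still connects. Dinitz, Koranteng and Kortsarz introduced this model and proved three approximation ratios: $2$ for the relative version of the $k$-Edge-Connected Spanning Subgraph problem ($k$-ECSS), $1+4/k$ for its unweighted case, and $27/4$ for a single demand of value $3$.

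We give short proofs of all three results. Relative $k$-ECSS turns out to be an ordinary Survivable Network Design instance on the same graph, so Jain's $2$-approximation applies to it unchanged. A short count on the same instance gives ratio $1+2/k$ in the unweighted case. For a single demand of value $3$, one min-cost flow followed by shortest paths in its residual graph gives ratio $3$.
\end{abstract}

\section{Introduction}
A network should keep working when a few of its links break. The usual way to ask for this is through edge-connectivity, as in two classical problems on a graph $G$ with edge weights.
\begin{itemize}
\item In the $k$-Edge-Connected Spanning Subgraph problem ($k$-ECSS), we want the lightest subgraph with $k$ edge-disjoint paths between every two nodes.
\item In Survivable Network Design (SND), each pair $u,v$ has its own requirement $r(u,v)$, and we want the lightest subgraph with $r(u,v)$ edge-disjoint $u$--$v$ paths for every pair.
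\end{itemize}
One small cut in $G$ can make either problem infeasible. Dinitz, Koranteng and Kortsarz~\cite{DKK22} therefore proposed \emph{relative} fault-tolerance, in which the subgraph has to survive only those faults that $G$ itself survives. They gave the first approximation algorithms in this model, using an extension of iterative rounding and a decomposition by important separators. We show that their results need neither tool.

\subsection{Our Results and Techniques}
The following two problems are from~\cite{DKK22}.

\begin{definition}
An instance of Relative Survivable Network Design (RSND) consists of a graph $G=(V,E)$, weights $w:E\to\mathbb R_{\ge0}$, and a list of demands $(s,t,k)$. A subgraph $H$ satisfies the demand $(s,t,k)$ if every $F\subseteq E$ with $|F|<k$ that separates $s$ from $t$ in $H$ also separates them in $G$. We call $H$ \emph{feasible} if it satisfies all demands, and we seek a feasible subgraph of minimum weight.
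\end{definition}

\begin{definition}
The $k$-Edge Fault-Tolerant Subgraph problem ($k$-EFTS) is RSND with the demand $(u,v,k)$ for every two nodes $u,v$. It is \emph{unweighted} if $w\equiv1$.
\end{definition}

\paragraph{Difficulties.}
The natural cut formulation of $k$-EFTS asks for $\min(k,|\delta_G(S)|)$ edges across each cut $S$. This function is not weakly supermodular, so Jain's analysis of iterative rounding~\cite{Jain01} does not cover it. The existing proofs~\cite{DKK22,DKKN23,KNS25} each establish a substitute for weak supermodularity, or a decomposition that restores it. For a single demand of value $3$, the difficulty lies in the $s$--$t$ cuts of size $2$. The existing proofs~\cite{DKK22,DKKN23} split $G$ along these cuts and determine by case analysis what each piece must provide.

\paragraph{Our approaches.}
For $k$-EFTS we place requirements on pairs instead of cuts, which leaves an ordinary SND instance. For a single demand we first buy two edge-disjoint paths, which leaves a reachability problem in a digraph.

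\subsubsection{$k$-Edge Fault-Tolerant Subgraph}
Section~\ref{sec:efts} proves the following two theorems. The first is Theorem~1.1 of~\cite{DKK22}. The second improves on their Theorem~1.2, where the ratio is $1+4/k$.

\begin{theorem}\label{thm:weighted}
Weighted $k$-EFTS can be approximated within a factor of $2$ in polynomial time.
\end{theorem}

\begin{theorem}\label{thm:unweighted}
Unweighted $k$-EFTS can be approximated within a factor of $1+2/k$ in polynomial time.
\end{theorem}

Ask each pair $u,v$ for $k$ edge-disjoint paths, or for as many as $G$ has if that is fewer. Lemma~\ref{lem:reduction} shows in a few lines that this SND instance has exactly the same feasible solutions as $k$-EFTS. Like the earlier proofs, ours relies on~\cite{Jain01}. We use that paper only for ordinary SND, however, so there is no supermodularity property to verify and no separation oracle to design.

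\subsubsection{Relative Survivable Network Design With a Single Demand}
Sections~\ref{sec:bridges} and~\ref{sec:single} prove the next theorem. It implies Theorem~1.3 of~\cite{DKK22}, where the ratio is $27/4$.

\begin{theorem}\label{thm:single}
RSND with one demand $(s,t,3)$ can be approximated within a factor of $3$ in polynomial time.
\end{theorem}

The algorithm buys a cheapest pair of edge-disjoint $s$--$t$ paths, and then at most two shortest paths in each strong component of the residual graph. The first step costs at most the optimum, and the second at most twice the optimum. The proof uses only Menger's theorem, min-cost flow and shortest paths.

\subsection{Related Work}
The closest work is that of Dinitz, Koranteng, Kortsarz and Nutov~\cite{DKKN23}. They simplified the proof of Theorem~\ref{thm:weighted} by replacing the local weak supermodularity of~\cite{DKK22} with $\mathcal F$-supermodularity. They also obtained ratio $2$ for any number of demands of value at most $3$, by reducing that problem to SND through the cactus of minimum cuts. Kumar, Nan and Swamy~\cite{KNS25} used a recursive decomposition to get ratio $2$ for cut-relative SND, which includes $k$-EFTS. Chekuri and Jain~\cite{CJ23} gave polylogarithmic ratios for RSND with bounded demands. We do not reprove these more general results.

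Several ingredients below are known. Subgraphs that preserve pairwise edge-connectivity up to $k$ are the connectivity certificates of Nagamochi and Ibaraki~\cite{NI92}, and work on certificates also describes them in terms of faults (see~\cite{Par19,BHP24}). Checking such a condition one edge at a time is standard for spanners. Lemma~\ref{lem:reduction} should therefore be regarded as folklore; our point is that it settles the approximation question. Counting fractional edges, and then rounding them iteratively to reach $1+2/k$, is the method of Gabow, Goemans, Tardos and Williamson~\cite{GGTW09} for $k$-ECSS. Restricting the count to nodes that need degree $k$ is from~\cite{DKK22}. The description of minimum cuts by a residual graph is due to Picard and Queyranne~\cite{PQ80}. Adjiashvili, Hommelsheim, M\"uhlenthaler and Schaudt~\cite{AHMS22} augment a min-cost flow in a different fault model, and our closing remark follows their use of~\cite{FR06}.

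\section{$k$-Edge Fault-Tolerant Subgraph}\label{sec:efts}
Graphs may have parallel edges, and we identify a spanning subgraph with its edge set. We write $\delta_H(S)$ for the set of edges of $H$ with exactly one end in $S$. We write $\lambda_H(u,v)$ for the maximum number of edge-disjoint $u$--$v$ paths in $H$. By Menger's theorem, this is also the minimum size of an edge set separating $u$ from $v$ in $H$. For a vector $x$ on the edges, $x(A)=\sum_{e\in A}x_e$. The optimal weight is denoted by $\OPT$.

\subsection{Reduction to SND}
\begin{lemma}\label{lem:reduction}
A subgraph $H$ is feasible for $k$-EFTS if and only if, for all distinct $u,v\in V$,
\begin{equation}\label{eq:req}
\lambda_H(u,v)\ \ge\ r(u,v):=\min\bigl(k,\lambda_G(u,v)\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Suppose that $H$ is feasible and $\lambda_H(u,v)<k$. A minimum $u$--$v$ cut of $H$ then has fewer than $k$ edges, so it also separates $u$ from $v$ in $G$. Hence $\lambda_H(u,v)\ge\lambda_G(u,v)$.

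Conversely, assume~\eqref{eq:req} and let $|F|<k$. It suffices to show that the ends of every edge $e=uv$ of $G\setminus F$ are connected in $H\setminus F$. This is clear if $e\in H$. If $e\notin H$, then $e$ is a $u$--$v$ path edge-disjoint from $H$, so $\lambda_G(u,v)>\lambda_H(u,v)$. Now~\eqref{eq:req} forces $\lambda_H(u,v)\ge k>|F|$.
\end{proof}

\subsection{Weighted $k$-EFTS}
The standard relaxation of an SND instance with integer requirements $r$ is
\begin{equation}\label{LP}\tag{LP}
\begin{array}{lll}
\min & \sum_{e\in E}w(e)x_e\\[3pt]
\text{s.t.} & x(\delta_G(S))\ge r(u,v)\qquad & \forall S\subseteq V,\ u\in S,\ v\notin S\\[3pt]
& 0\le x_e\le1 & \forall e\in E.
\end{array}
\end{equation}

\begin{theorem}[Jain~\cite{Jain01}]\label{thm:jain}
Given a feasible SND instance with nonnegative weights, one can compute in polynomial time a basic optimal solution of~\eqref{LP}, and a subgraph that meets all requirements and has weight at most twice the optimum of~\eqref{LP}.
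\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Compute the requirements in~\eqref{eq:req} by maximum flow. The graph $G$ meets them, so Theorem~\ref{thm:jain} gives a $2$-approximation for this SND instance. By Lemma~\ref{lem:reduction}, its feasible solutions are exactly those of $k$-EFTS.
\end{proof}

This is consistent with the counterexamples to weak supermodularity in~\cite{DKK22}. The SND instance asks for $\max_{u\in S,v\notin S}r(u,v)$ edges across $S$, which can be less than $\min(k,|\delta_G(S)|)$. For example, if $G$ is a star, $k=2$, and $S$ consists of two leaves, the two values are $1$ and $2$. The smaller function is weakly supermodular, and it already defines the right feasible solutions.

\subsection{Unweighted $k$-EFTS}
We need one more standard fact about ordinary SND. Recall that a family of sets is \emph{laminar} if any two members are nested or disjoint, and that a laminar family of nonempty subsets of a set $U$ has at most $2|U|$ members.

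\begin{lemma}[Jain~{\cite[Section 4]{Jain01}}]\label{lem:laminar}
Let $x$ be a basic feasible solution of~\eqref{LP} for any SND instance, and let $X=\{e:0<x_e<1\}$. There is a laminar family $\mathcal L$ of $|X|$ subsets of $V$ such that the incidence vectors of the sets $\delta_X(S)$, $S\in\mathcal L$, are linearly independent.
\end{lemma}

\begin{lemma}\label{lem:count}
For the requirements in~\eqref{eq:req}, every basic feasible solution $x$ of~\eqref{LP} satisfies $|X|\le\frac4k\,x(E)$.
\end{lemma}
\begin{proof}
Let $U$ be the set of ends of edges in $X$. The set $\delta_X(S)$ depends only on $S\cap U$. So by linear independence, the sets $S\cap U$ with $S\in\mathcal L$ are distinct and nonempty. They form a laminar family, and hence $|X|\le2|U|$.

Let $e=uv\in X$, and let $\delta_G(S)$ be a minimum $u$--$v$ cut of $G$. It contains $e$, and $x_e<1$, so
\[
r(u,v)\le x(\delta_G(S))<|\delta_G(S)|=\lambda_G(u,v).
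\]
Thus $r(u,v)=k$. It follows that $x(\delta_G(\{v\}))\ge k$ for every $v\in U$. Summing gives $k|U|\le2x(E)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unweighted}]
Compute a basic optimal solution $x$ for the requirements in~\eqref{eq:req}. By Lemma~\ref{lem:reduction}, $x(E)\le\OPT$. The support $G'$ of $x$ has at least $x(\delta_G(S))$ edges across every cut $S$, so it meets the requirements and is feasible. By Lemma~\ref{lem:count} it has at most $x(E)+|X|\le(1+4/k)\OPT$ edges, which is already the bound of~\cite{DKK22}.

To improve it, apply Theorem~\ref{thm:jain} to $G'$ with the same requirements, with weight $1$ on $X$ and weight $0$ elsewhere. The output $H$ is feasible, and
\[
|H\cap X|\le\min\bigl(2x(X),|X|\bigr)\le x(X)+|X|/2.
\]
Every other edge of $H$ has $x_e=1$. Hence $|H|\le x(E)+|X|/2\le(1+2/k)\OPT$.
\end{proof}

\section{2-Connectivity}\label{sec:bridges}
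From now on there is one demand, $(s,t,3)$. We first remove the $s$--$t$ cuts of size $1$.

\begin{lemma}\label{lem:bridges}
It suffices to prove Theorem~\ref{thm:single} when $s\ne t$ and $\lambda_G(s,t)\ge2$.
\end{lemma}
\begin{proof}
If $s=t$ or $\lambda_G(s,t)=0$, the empty subgraph is optimal. Otherwise, suppose that one edge $e$ separates $s$ from $t$. Taking $F=\emptyset$ shows that every feasible solution contains $e$. A subgraph $H\ni e$ is feasible in $G$ if and only if $H/e$ is feasible in $G/e$. Indeed, a fault set containing $e$ imposes no condition, and for any other $F$, contracting $e$ does not change whether $s$ and $t$ are connected in $G\setminus F$ or in $H\setminus F$. So we can buy $e$, contract it and repeat, with no loss in the ratio.
\end{proof}

\section{RSND with a Single Demand: $k=3$}\label{sec:single}
Assume that $\lambda_G(s,t)\ge2$. Using min-cost flow, find two edge-disjoint $s$--$t$ paths $P_1,P_2$ of minimum total weight. Let $P$ be the set of their edges and $W$ the set of their nodes.

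\subsection{Decomposition}
For $P\subseteq H\subseteq E$, define the \emph{residual graph} $D(H)$ on $V$ as follows. Direct each edge of $P_1$ and $P_2$ backwards along its path, and replace each edge of $H\setminus P$ by two opposite arcs. We use two facts.
\begin{enumerate}
\item[(a)] In $D(H)$, every node of $W$ can reach $s$ and can be reached from $t$.
\item[(b)] If $s\in S$ and $t\notin S$, then no arc of $D(H)$ leaves $S$ if and only if $|\delta_H(S)|\le2$. In that case each $P_i$ crosses the cut exactly once.
\end{enumerate}
For (a), follow the paths backwards. For (b), note that each $P_i$ must leave $S$. So both conditions say that neither path ever re-enters $S$ and that no edge of $H\setminus P$ crosses the cut.

\begin{lemma}[Structure Lemma]\label{lem:structure}
A subgraph $H\supseteq P$ is feasible if and only if any two nodes of $W$ that lie in the same strong component of $D(G)$ also lie in the same strong component of $D(H)$.
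\end{lemma}
\begin{proof}
\emph{Only if.} Let $H$ be feasible, let $u,v\in W$, and suppose that $u$ cannot reach $v$ in $D(H)$. We show that $u$ cannot reach $v$ in $D(G)$ either. Let $S$ be the set of nodes reachable from $u$ in $D(H)$. By (a), $s\in S$ and $t\notin S$. By (b), $F=\delta_H(S)$ consists of one edge from each $P_i$, so $P\setminus F$ connects $s$ to $u$ and $v$ to $t$. Since $H$ is feasible, $F$ separates $s$ from $t$ in $G$. The component $S'$ of $s$ in $G\setminus F$ therefore contains $u$, but neither $v$ nor $t$. As $\delta_G(S')\subseteq F$, fact (b) shows that no arc of $D(G)$ leaves $S'$.

\emph{If.} Suppose that $H$ is not feasible, so some $F$ with $|F|\le2$ separates $s$ from $t$ in $H$ but not in $G$. Let $S$ be the component of $s$ in $H\setminus F$. Then $\delta_H(S)\subseteq F$, so by (b) no arc of $D(H)$ leaves $S$. An $s$--$t$ path in $G\setminus F$ has a subpath from some $u\in W\cap S$ to some $v\in W\setminus S$ with no interior node in $W$. This subpath uses no edge of $P$, since such an edge would have ends $u$ and $v$ and would lie in $\delta_H(S)\subseteq F$. Hence it can be traversed in both directions in $D(G)$. So $u$ and $v$ lie in the same strong component of $D(G)$, while $u$ cannot reach $v$ in $D(H)$.
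\end{proof}

\subsection{Algorithm and Analysis}
Give the arcs of $D(G)$ that come from $P$ length $0$, and give every other arc the weight of its edge. Start with $H=P$, and do the following for each strong component $K$ of $D(G)$ that meets $W$.
\begin{enumerate}
\item For $i=1,2$, let $a_i$ and $b_i$ be the first and last nodes of $P_i$ in $K$. If only one of the two paths meets $K$, use that path for both values of $i$.
\item Add to $H$ the edges of a shortest $a_1$--$b_2$ path and of a shortest $a_2$--$b_1$ path in $D(G)$.
\end{enumerate}

\begin{lemma}\label{lem:feasible}
The output $H$ is feasible.
\end{lemma}
\begin{proof}
Fix $K$. The two added paths, together with the reversed segments of $P_i$ from $b_i$ to $a_i$, form a closed walk
\[
a_1\to b_2\to a_2\to b_1\to a_1
\]
in $D(H)$. It visits every node of $W\cap K$, so Lemma~\ref{lem:structure} applies.
\end{proof}

\begin{lemma}\label{lem:cost}
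$w(H)\le3\cdot\OPT$.
\end{lemma}
\begin{proof}
Let $H^*$ be optimal. No set of at most one edge separates $s$ from $t$ in $G$, so none does in $H^*$. Thus $H^*$ contains two edge-disjoint $s$--$t$ paths, and $w(P)\le\OPT$.

Fix $K$, and let $H^*_K$ be the set of edges of $H^*$ with both ends in $K$. The subgraph $H^*\cup P$ is feasible, so by Lemma~\ref{lem:structure} the digraph $D(H^*\cup P)$ contains an $a_1$--$b_2$ path and an $a_2$--$b_1$ path. These are paths of $D(G)$ between nodes of $K$, so they stay inside $K$, and each has length at most $w(H^*_K)$. The algorithm therefore adds weight at most $2w(H^*_K)$ for $K$. The sets $H^*_K$ are disjoint, so $w(H)\le w(P)+2w(H^*)\le3\cdot\OPT$.
\end{proof}

The algorithm runs in polynomial time, so Lemmas~\ref{lem:bridges}, \ref{lem:feasible} and~\ref{lem:cost} prove Theorem~\ref{thm:single}.

\begin{remark}
With one more subroutine, the same proof matches the ratio $2$ of~\cite{DKKN23} for a single demand. In Step~2, add a lightest edge set $A$ such that $D(P\cup A)$ contains both required paths. The proof of Lemma~\ref{lem:cost} shows that $w(A)\le w(H^*_K)$, so the total weight is at most $2\cdot\OPT$. To find $A$, keep the arcs from $P$ at weight $0$. Replace each edge $e=uv\notin P$ by an arc $(p_e,q_e)$ of weight $w(e)$ between two new nodes, with arcs of weight $0$ from $u$ and $v$ to $p_e$, and from $q_e$ to $u$ and $v$. We now need a lightest subgraph of a digraph that connects two given ordered pairs, and this can be found in polynomial time~\cite{FR06}.
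\end{remark}

\begin{thebibliography}{99}

\bibitem{AHMS22}
D.~Adjiashvili, F.~Hommelsheim, M.~M\"uhlenthaler and O.~Schaudt.
Fault-tolerant edge-disjoint $s$-$t$ paths: beyond uniform faults.
In \emph{SWAT}, 2022.

\bibitem{BHP24}
G.~Bodwin, B.~Haeupler and M.~Parter.
Fault-tolerant spanners against bounded-degree edge failures: linearly more faults, almost for free.
In \emph{SODA}, 2024. arXiv:2309.06696.

\bibitem{CJ23}
C.~Chekuri and R.~Jain.
Approximation algorithms for network design in non-uniform fault models.
In \emph{ICALP}, 2023. Extended version: arXiv:2403.15547.

\bibitem{DKK22}
M.~Dinitz, A.~Koranteng and G.~Kortsarz.
Relative survivable network design.
In \emph{APPROX/RANDOM}, LIPIcs 245, pages 41:1--41:19, 2022. Theorem numbers refer to arXiv:2206.12245.

\bibitem{DKKN23}
M.~Dinitz, A.~Koranteng, G.~Kortsarz and Z.~Nutov.
Improved approximations for relative survivable network design.
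In \emph{WAOA}, 2023. arXiv:2304.06656.

\bibitem{FR06}
J.~Feldman and M.~Ruhl.
The directed Steiner network problem is tractable for a constant number of terminals.
\emph{SIAM Journal on Computing}, 36(2):543--561, 2006.

\bibitem{GGTW09}
H.~N. Gabow, M.~X. Goemans, \'E.~Tardos and D.~P. Williamson.
Approximating the smallest $k$-edge connected spanning subgraph by LP-rounding.
\emph{Networks}, 53(4):345--357, 2009.

\bibitem{Jain01}
K.~Jain.
A factor 2 approximation algorithm for the generalized Steiner network problem.
\emph{Combinatorica}, 21(1):39--60, 2001.

\bibitem{KNS25}
N.~Kumar, J.~J. Nan and C.~Swamy.
Tight guarantees for cut-relative survivable network design via a decomposition technique.
In \emph{ESA}, LIPIcs 351, article 38, 2025. arXiv:2507.04473.

\bibitem{NI92}
H.~Nagamochi and T.~Ibaraki.
A linear-time algorithm for finding a sparse $k$-connected spanning subgraph of a $k$-connected graph.
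\emph{Algorithmica}, 7:583--596, 1992.

\bibitem{Par19}
M.~Parter.
Small cuts and connectivity certificates: a fault tolerant approach.
In \emph{DISC}, 2019. arXiv:1908.03022.

\bibitem{PQ80}
J.-C. Picard and M.~Queyranne.
On the structure of all minimum cuts in a network and applications.
\emph{Mathematical Programming Study}, 13:8--16, 1980.

\end{thebibliography}

\end{document}
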